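\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ex}[2]{\medskip\noindent\emph{\textbf{Example #1.} #2}}

\begin{document}

\title{Four results on the completeness of methods for finding exact solutions of nonlinear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a class of autonomous equations of order $n\ge3$ which contains every equation $w^{(n)}+a_{n-1}w^{(n-1)}+\dots+a_1w'+f(w)=0$ with a polynomial $f$ of degree $d\ge2$. We prove that all meromorphic solutions are elliptic or degenerate elliptic, even if the Laurent series contains an arbitrary coefficient and no first integral is available. We then consider all solutions that can be built in finitely many steps from first order equations, linear equations of any order and abelian functions. Only finitely many are nonconstant, up to translation and analytic continuation. If $d-1$ divides $n$, they coincide with the meromorphic solutions. For $n=3$, auxiliary equations of the second order add nothing either. In particular, none of these constructions gives a new travelling wave of the Kuramoto--Sivashinsky equation.
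\end{abstract}

\section{Introduction}

Exact solutions of nonlinear evolution equations have been sought intensively since the discovery of the soliton. For a nonintegrable equation one usually passes to a travelling wave and substitutes an expression built from the solution of an auxiliary equation. Dozens of methods of this kind exist.

Kudryashov \cite{K} showed, on the example of the KdV--Burgers equation, that the truncated expansion, simplest equation, tanh, $G'/G$, tanh--coth and Exp-function methods are reformulations of one another. He also asserted that the Kuramoto--Sivashinsky equation has no exact solutions beyond the known ones. A comparison of given methods, however, cannot rule out that some further method yields more.

The strongest completeness theorems concern solutions meromorphic in $\C$. Let $W$ be the class of elliptic functions, rational functions and rational functions of $e^{kz}$. Eremenko \cite{E} proved that all meromorphic solutions of an autonomous equation lie in $W$ if it has one term of top degree and only finitely many Laurent series with a pole. This \emph{finiteness property} also underlies the algorithms of \cite{MC,DK}. When a series contains an arbitrary coefficient, the usual remedy is to fix it by a first integral \cite{ELN,CNW,CMNW}. In this way Eremenko, Liao and Ng \cite{ELN} treated the solutions with poles of the two-variable equations $P(w^{(n)},w)=0$. The entire solutions of those equations were settled recently in \cite{Mar,ENZ}. Equations without the finiteness property are also studied in \cite{D22}. We know of no theorem that covers equations of even order with arbitrary dissipative terms.

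An exact solution need not be meromorphic. Demina \cite{D20} classified the Kuramoto--Sivashinsky travelling waves that satisfy an \emph{autonomous} first order equation. Auxiliary equations with variable coefficients, and chains of them, belong to the irreducibility theory of Nishioka and Umemura \cite{N,U}. In arbitrary order, irreducibility is known for generic equations \cite{DF,J}, but those results do not decide it for a given equation.

The aim of this paper is to settle both questions for the equations
\begin{equation}\label{eq}
w^{(n)}=\lambda w^d+R(w,w',\dots,w^{(n-1)}),\qquad n\ge3,\quad d\ge2,\quad\lambda\ne0 .
\end{equation}
Put $p=n/(d-1)$ and give $w^{(j)}$ the weight $p+j$. We assume that $R$ is a polynomial with complex coefficients whose monomials have weight less than $p+n=pd$. Then $\deg R<d$. After scaling $w$ we take $\lambda=1$. The class contains every equation
\[
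w^{(n)}+a_{n-1}w^{(n-1)}+\dots+a_1w'+f(w)=0,\qquad \deg f=d\ge2,
\]
and so the travelling wave reductions of the Kuramoto--Sivashinsky, Kawahara, Benney--Lin, Swift--Hohenberg and Nikolaevskiy equations.

We call a solution $w$ \emph{exact} if $w\in K_l$ for some chain $\C=K_0\subset\dots\subset K_l$ of differential fields of functions meromorphic in a disc, in which every step is of one of three kinds:
\begin{itemize}
\item[(i)] $K_i$ has transcendence degree at most one over $K_{i-1}$;
\item[(ii)] $K_i$ is generated over $K_{i-1}$ by the components of a solution of a linear system $y'=Ay$ with coefficients in $K_{i-1}$;
\item[(iii)] $K_i$ is generated over $K_{i-1}$ by the abelian functions of a period lattice, evaluated at $(f_1,\dots,f_g)$ with $f_j\in K_{i-1}$.
\end{itemize}
Step (i) allows algebraic operations, integrals, exponentials and solutions of any first order algebraic equation. The definition includes the classical functions of \cite{U} and every travelling wave produced by the methods compared in \cite{K}.

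The paper is arranged as follows. In section 2 we construct a differential polynomial that replaces the missing first integral. In section 3 we use it to describe the meromorphic solutions, and in section 4 the exact solutions. In section 5 we admit second order auxiliary equations for $n=3$ and treat the Kuramoto--Sivashinsky equation.

\section{First result: one differential polynomial vanishes at every movable pole}

An arbitrary coefficient in a Laurent series is the obstacle to Eremenko's method. We remove it by counting dimensions, as one does for auxiliary functions in transcendence theory.

Let $K\supset\C$ be a field. A \emph{singular series} over $K$ is a solution of Eq.~\eqref{eq} in some $K((s^{1/e}))$, with derivation $d/ds$, that does not lie in $K[[s]]$.

\begin{theorem}\label{T1}
There exist a nonzero $P\in\C[X,Y,Z]$ and a finite set $\Sigma$ of singular series over $\C$ with the following property. For every singular series $\varphi$ over any $K\supset\C$, the series $P(\varphi,\varphi',\varphi'')$ contains only positive powers of $s$, and it is zero only if $\varphi\in\Sigma$. If $n$ is odd, then $|\Sigma|\le d-1$.
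\end{theorem}

The proof needs three lemmas. The first is the Painlev\'e test; for $w^{(n)}=f(w)$ compare \cite{ELN}. Write $p=m/q$ in lowest terms and put $\rho=2p+n$. We call $w^{(n)}=w^d$ the \emph{model equation}.

\begin{lemma}\label{L1}
Every singular series has the form
\[
\varphi=s^{-p}\sum_{r\in\frac1q\mathbb Z,\ r\ge0}c_rs^r,\qquad c_0^{d-1}=(-1)^np(p+1)\cdots(p+n-1).
\]
If $n$ is odd, $c_0$ determines $\varphi$ and all $c_r$ lie in $\C$. If $n$ is even, then for each $c_0$ either there is no series, or $h=c_\rho$ is arbitrary and $c_r\in\C[h]$.

In the last case give $s$ the weight $-1$ and $h$ the weight $\rho$. Then all terms of $\varphi$ have weight at most $p$, and those of weight $p$ form a solution $\varphi_0$ of the model equation. Every singular series of the model equation is $s^{-p}$ times a power series in $s^\rho$.
\end{lemma}

\begin{proof}
A monomial of $R$ of degree $k$ with $l$ differentiations in total satisfies $kp+l<p+n=dp$. In particular $l<n$.

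Suppose that $\varphi$ has no negative exponents, and let $\gamma$ be its least noninteger exponent. Then $\varphi^{(n)}$ contains $s^{\gamma-n}$, while all noninteger exponents on the right side of \eqref{eq} are at least $\gamma-n+1$. This is impossible.

So $\varphi$ begins with $s^{-\alpha}$, $\alpha>0$. If $\alpha>p$, then $d\alpha$ exceeds $\alpha+n$ and every $k\alpha+l$. If $\alpha<p$, then $\alpha+n$ exceeds $d\alpha$ and every $k\alpha+l$. In both cases one term cannot cancel. Hence $\alpha=p$, and the leading terms give the equation for $c_0$.

For $r>0$ the coefficient of $s^{r-p-n}$ gives $I(r)c_r=Q_r$, where
\[
I(r)=\Pi(r)-(-1)^nB,\qquad \Pi(r)=\prod_{j=0}^{n-1}(r-p-j),\qquad B=\prod_{j=1}^{n}(p+j).
\]
Here $Q_r$ is a polynomial in the earlier coefficients. In each of its monomials the sum of the indices is at most $r$ and is congruent to $r$ modulo $\frac1q\mathbb Z$. The sum equals $r$ exactly for the monomials that come from $w^d$.

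On $[p,p+n-1]$ we have $|\Pi|\le n!<B$. On each of the two remaining half-lines $|\Pi|$ is strictly monotone, and $|\Pi(-1)|=\Pi(\rho)=B$. So the real roots of $I$ are $-1$ and, for even $n$ only, $\rho$. They are simple.

Induction on $r$ now shows that $c_r=0$ for $r\notin\frac1q\mathbb Z$. It also shows that the only possible obstruction is $Q_\rho\ne0$, and that $\deg_hc_r\le r/\rho$. Taking the terms of top weight in Eq.~\eqref{eq} gives the assertion on $\varphi_0$. For $R=0$ the same induction gives $c_r=0$ unless $r$ is a multiple of $\rho$.
\end{proof}

All differential fields below contain $\C$ as a field of constants. The \emph{order of $w$ over $K$} is the transcendence degree of $K\langle w\rangle=K(w,w',\dots)$ over $K$. It does not change if $K$ is replaced by its algebraic closure.

Let $K$ be algebraically closed, and let $w$ be a solution of order one over $K$. Let $\Gamma$ be the smooth projective curve over $K$ with function field $K\langle w\rangle$. A point of $\Gamma$ with local parameter $\tau$ is \emph{fixed} if $\tau'$ vanishes there. Otherwise it is \emph{movable}, and we write $\operatorname{ord}\tau'=1-e$ with $e\ge1$. Local analysis of this kind goes back to Fuchs and Poincar\'e; see \cite{Mat,FJMN}.

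\begin{lemma}\label{L2}
\begin{itemize}
\item[(a)] At a fixed point, $w$ and all its derivatives are regular.
\item[(b)] At a movable point the completed field can be written as $K((t))$ so that the following holds with $s=t^e$. There is an automorphism $\iota$ of $K((t))$ that preserves orders, is the identity on $\C((t))$, and satisfies $\iota(f')=d\,\iota(f)/ds$. Thus $\iota(w)$ is a power series in $s$ or a singular series.
\item[(c)] If $K=\C$, the form $\omega=dw/w'$ has a pole at each fixed point, has order $q-1$ at each pole of $w$, and has order zero elsewhere.
\end{itemize}
\end{lemma}

\begin{proof}
The derivation extends to $K((\tau))$ by
\[
\Bigl(\sum a_j\tau^j\Bigr)'=\sum a_j'\tau^j+\tau'\sum ja_j\tau^{j-1}.
\]
(a) At a fixed point $\operatorname{ord}f'\ge\operatorname{ord}f$ for all $f$. If $w$ had a pole, $w^d$ would have a pole of higher order than every other term of \eqref{eq}. So $w$ is regular, and hence so are its derivatives.

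(b) We solve $s'=1$ by a series $s=\sum_{j\ge e}b_j\tau^j$. The coefficient of $\tau^{j-e}$ in $s'$ is a nonzero multiple of $b_j$ plus an expression in the earlier $b_i$ and their derivatives. So the $b_j$ are found recursively, and $b_e\ne0$. Put $t=s^{1/e}$. On $K((t))$ the derivation is $\partial+d/ds$, where $\partial$ differentiates the coefficients. The map $\iota=\sum_{k\ge0}s^k\partial^k/k!$ has the stated properties.

(c) Here $\omega=d\tau/\tau'$, so $\omega$ has a pole at a fixed point and has order $e-1$ at a movable one. The field $\C\langle w\rangle$ contains $\tau$, which has order $1/e$ in $s$. If $w$ is regular, this field lies in $\C((s))$, so $e=1$. At a pole of $w$ it lies in $\C((s^{1/q}))$, so $e$ divides $q$. Since $pe$ is an integer, $e=q$.
\end{proof}

The next lemma is the place where $n\ne2$ is used.

\begin{lemma}\label{L3}
Let $n\ge4$ be even, and let $\varphi\in\C[h]((s^{1/q}))$ be a series of Lemma~\ref{L1} with an indeterminate $h$. Then $\varphi,\varphi',\varphi''$ are algebraically independent over $\C$.
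\end{lemma}

\begin{proof}
Suppose that there is a relation. Its part of top weight is a relation between $\varphi_0,\varphi_0',\varphi_0''$. So $\varphi_0$ has order at most two over $\C$.

\emph{Reduction to the first order.} The model equation has the first integral
\[
H=\sum_{j=1}^{n/2-1}(-1)^{j-1}w^{(j)}w^{(n-j)}+\frac{(-1)^{n/2-1}}{2}\bigl(w^{(n/2)}\bigr)^2-\frac{w^{d+1}}{d+1},
\]
with $H'=w'(w^{(n)}-w^d)$. The series $H(\varphi_0)$ is independent of $s$ and has weight $\rho$. So $H(\varphi_0)=H_0h$ with $H_0\in\C$.

To find $H_0$, substitute $w=c_0s^{-p}+\varepsilon s^{r-p}$. The coefficient of $\varepsilon$ in $H$ is $\kappa(r)s^{r-\rho}$ with a polynomial $\kappa$. The formula for $H'$ gives $(r-\rho)\kappa(r)=-pc_0I(r)$. Hence
\[
H_0=\kappa(\rho)=-pc_0I'(\rho)\ne0 .
\]
Thus $h\in\C\langle\varphi_0\rangle$, and $h,\varphi_0,\varphi_0'$ satisfy a polynomial relation. We divide it by the highest possible power of $h-1$ and put $h=1$. This shows that $\psi=\varphi_0|_{h=1}$ has order one over $\C$. Also $H(\psi)\ne0$.

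\emph{The curve of $\psi$.} Let $\Gamma$ be the curve with function field $\C\langle\psi\rangle$, let $g$ be its genus, and let $k\ge1$ be the number of distinct poles of $\psi$ on $\Gamma$. At a fixed point all derivatives of the regular function $\psi$ would vanish. The model equation would then give $\psi=0$ there, and so $H(\psi)=0$. Hence there are no fixed points, and Lemma~\ref{L2}(c) gives
\[
2g-2=k(q-1).
\]

Put $N=q\rho=2m+nq$ and $\zeta=e^{2\pi i/N}$. The substitution $s^{1/q}\mapsto\zeta s^{1/q}$ multiplies $\psi^{(j)}$ by $\zeta^{-m-jq}$. So it defines an automorphism $\gamma$ of $\Gamma$, whose order is $N$ because $\gcd(m,m+q)=1$. By the last assertion of Lemma~\ref{L1}, the same substitution in the expansion at any pole of $\psi$ acts on the $\psi^{(j)}$ in the same way. Therefore $\gamma$ fixes all $k$ poles.

Let $g_0$ be the genus of $\Gamma/\langle\gamma\rangle$, and let $e_i\ge2$ be the ramification indices over its other branch points. The Riemann--Hurwitz formula, divided by $N$, becomes
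\[
2-2g_0=k\Bigl(1-\frac1\rho\Bigr)+\sum_i\Bigl(1-\frac1{e_i}\Bigr).
\]
The right side is positive, so $g_0=0$. Recall that $\rho>4$.

If $k\ge3$, the right side exceeds $2$. If $k=2$, the sum equals $2/\rho\in(0,\frac12)$, which is impossible. If $k=1$, the sum equals $1+1/\rho\in(1,\frac54)$. It then has exactly two terms, and $1/e_1+1/e_2\in(\frac34,1)$. This forces $\{e_1,e_2\}=\{2,3\}$ and $\rho=6$, so $n=4$ and $p=q=1$. But then $g=1$ and $\psi$ has a single simple pole, which is impossible on a curve of genus one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The polynomials $P$ of degree at most $M$ form a space of dimension $\binom{M+3}{3}$. Fix one of the at most $d-1$ series $\varphi$ of Lemma~\ref{L1}, treating $h$, if present, as an indeterminate. Each term $h^ks^a$ of $P(\varphi,\varphi',\varphi'')$ satisfies
\[
k\ge0,\qquad a\in\tfrac1q\mathbb Z,\qquad k\rho-a\le M(p+2).
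\]
Only $O(M^2)$ such pairs $(k,a)$ have $a\le0$. So the vanishing of all terms with $a\le0$, for all the series, amounts to $O(M^2)$ homogeneous linear conditions on $P$. For large $M$ they have a nonzero solution.

For odd $n$ let $\Sigma$ consist of all singular series. For even $n$, Lemma~\ref{L3} shows that some coefficient of $P(\varphi,\varphi',\varphi'')$ is a nonzero polynomial in $h$. It has finitely many roots, all in $\C$. Let $\Sigma$ consist of the series with these values of $h$.
\end{proof}

\ex{1a}{An arbitrary coefficient in a dissipative equation.} The substitution $w=e^{-pz}V(-e^{-z})$ transforms
\[
\prod_{j=0}^{n-1}\Bigl(\frac{d}{dz}+p+j\Bigr)w=w^d
\]
into the model equation for $V$. So in every even order there are equations with derivatives of odd order and with infinitely many singular series.

\section{Second result: all meromorphic solutions are elliptic or degenerate elliptic}

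For odd $n$ the following statement is contained in \cite{E}, and for $w^{(n)}=f(w)$ in \cite{ELN}. The new point is that it holds for all even $n\ge4$ and all $R$.

\begin{theorem}\label{T2}
Every solution of Eq.~\eqref{eq} that is meromorphic in $\C$ belongs to $W$. If $d-1$ does not divide $n$, every such solution is constant.
\end{theorem}

\begin{proof}
A nonconstant polynomial is not a solution, since $w^d$ would have higher degree than the other terms. So a nonconstant rational solution has a pole, and then $p$ is an integer by Lemma~\ref{L1}.

Let $w$ be transcendental. We use the standard notation of Nevanlinna theory \cite{L}, with $S(r)=o(T(r,w))$ outside a set of finite measure. At points where $|w|\ge1$, Eq.~\eqref{eq} gives
\[
|w|\le C\max_{0\le j\le n}\bigl|w^{(j)}/w\bigr|^{d-1}.
\]
By the lemma on the logarithmic derivative, $m(r,w)=S(r)$. Hence $w$ has infinitely many poles, $p$ is an integer, and
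\begin{equation}\label{TN}
T(r,w)=p\,\overline N(r,w)+S(r).
\end{equation}

Put $G=P(w,w',w'')$. By Theorem~\ref{T1}, $G$ is entire and vanishes at every pole of $w$. Moreover $T(r,G)=m(r,G)=S(r)$. If $G\not\equiv0$, then
\[
\overline N(r,w)\le N(r,1/G)\le T(r,G)+O(1)=S(r),
\]
contrary to \eqref{TN}. So $G\equiv0$, and the Laurent series of $w$ at every pole belongs to the finite set $\Sigma$.

The rest is Eremenko's argument \cite{E}. Two poles with the same series differ by a period. So $w$ is periodic and has finitely many poles modulo its periods. If there are two independent periods, $w$ is elliptic.

Otherwise $w=f(e^{kz})$ with $f$ meromorphic in $\C\setminus\{0\}$, and \eqref{TN} gives $T(r,w)=O(r)$. If $f$ had an essential singularity at $0$ or $\infty$, it would take some value infinitely often. This would give $T(r,w)/r\to\infty$. Hence $f$ is rational.
\end{proof}

\ex{2a}{The Benney--Lin equation.} Its travelling waves satisfy
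\[
w''''+a_3w'''+a_2w''+a_1w'+\tfrac12w^2+A=0 .
\]
Here $p=4$ and $\rho=12$. The condition $Q_{12}=0$ is one polynomial equation in $(a_1,a_2,a_3,A)$, and it holds at the origin. So the finiteness property fails on a set of dimension at least three. The Kawahara case $a_1=a_3=0$, in which the energy integral is available, has dimension two. Theorem~\ref{T2} covers all values of the parameters.

\ex{2b}{The condition on the weights cannot be relaxed.} The fifth order KdV equation of Lax has the reduction
\[
w''''+10ww''+5w'^2+10w^3=w .
\]
It differs from Eq.~\eqref{eq} only in that $ww''$ and $w'^2$ have weight equal to $p+n$. The two-soliton solution with wave numbers $1$ and $i$ is the travelling wave
\[
w=2\bigl[\ln\bigl(1+e^z+e^{iz}-e^{(1+i)z}\bigr)\bigr]''.
\]
It is meromorphic and exact. It tends to zero in a sector and has infinite rows of poles in two nonparallel directions, so it is not in $W$.

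\section{Third result: all auxiliary equation methods lead to one finite list of solutions}

We now drop the assumption that the solution is single valued. The equivalence observed in \cite{K} for particular methods then extends to all constructions based on steps (i)--(iii).

\begin{theorem}\label{T3}
Every nonconstant exact solution of Eq.~\eqref{eq} satisfies an autonomous algebraic equation of the first order. Up to translation and analytic continuation there are finitely many such solutions, and at most $d-1$ if $n$ is odd. If $d-1$ divides $n$, then the exact solutions, the solutions meromorphic in $\C$ and the solutions in $W$ are the same.
\end{theorem}

First we show that variable coefficients in a first order equation give no extra freedom.

\begin{lemma}\label{L4}
If a solution $w$ has order one over some differential field $K$, then it has order one over $\C$. Moreover $(w,w')$ satisfies the same irreducible equation over $\C$ as $(\varphi,\varphi')$ for some $\varphi\in\Sigma$.
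\end{lemma}

\begin{proof}
We may take $K$ algebraically closed. Consider $G=P(w,w',w'')$ on the curve $\Gamma$. By Lemma~\ref{L2}(a,b), $G$ is regular wherever $w$ is regular. The poles of $w$ are movable points, and $G$ vanishes there by Lemma~\ref{L2}(b) and Theorem~\ref{T1}. So $G$ has no poles on $\Gamma$ and has at least one zero. Hence $G=0$.

At a pole of $w$ we therefore have $\iota(w)=\varphi\in\Sigma$. Since $\iota$ is injective and fixes $\varphi$, we get $w=\varphi$ and $w'=d\varphi/ds$ in $K((t))$. These series have complex coefficients. Take a nontrivial relation $\sum a_{ij}w^iw'^j=0$ over $K$, and expand the $a_{ij}$ in a basis of $K$ over $\C$. Each component is a relation over $\C$, and at least one is nontrivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $w$ be exact and nonconstant. Choose the first step $K\subset K'$ of the chain after which $w$ is algebraic. Then $w$ is transcendental over $K$. We claim that $w$ has order one over some differential field. For a step of kind (i) this field is $K$.

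For the other two kinds we make the general solution depend on constants. In case (ii), adjoin to $K'$ a square matrix $U$ of indeterminates with $U'=AU$, and put $K^*=K(U)$. The vector $U^{-1}y$ is constant.

In case (iii), $K'=K(a)$, where $a$ is a point of a complex abelian variety with logarithmic derivative $(f_1',\dots,f_g')$. Adjoin to $K'$ a generic point $b$ of this variety, with the same logarithmic derivative, and put $K^*=K(b)$. The point $a-b$ has zero logarithmic derivative, so its coordinates are constant.

In both cases $w$ is transcendental over $K^*$, because $U$ or $b$ is generic over $K'$. Also $K'K^*=K^*(C_1,\dots,C_k)$ with constants $C_j$. Adjoin these constants one at a time. At some stage $w$ becomes algebraic, and it has order one over the preceding field. This proves the claim.

By Lemma~\ref{L4}, $w$ satisfies one of at most $|\Sigma|$ irreducible autonomous equations of the first order. The nonconstant solutions of such an equation are obtained by inverting $z-z_0=\int\omega$ on its curve $\Gamma$. As $\Gamma$ is connected, they differ only by translation and analytic continuation.

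Now let $d-1$ divide $n$, so that $q=1$. By Lemma~\ref{L2}(c) the form $\omega$ has no zeros, and hence it has $2-2g$ poles, counted with multiplicity. There are three cases:
\begin{itemize}
\item $g=1$ and $\omega$ is holomorphic, so $w$ is elliptic;
\item $g=0$ and $\omega=dv/(kv)$ in a suitable coordinate $v$, so $w$ is rational in $e^{kz}$;
\item $g=0$ and $\omega=dv$, so $w$ is rational.
\end{itemize}
Conversely, functions in $W$ are exact and meromorphic, and meromorphic solutions lie in $W$ by Theorem~\ref{T2}.
\end{proof}

\ex{3a}{Completeness of the tanh and Weierstrass function methods.} Let $p$ be an integer. By Lemma~\ref{L2}(a), a nonconstant exact solution is finite at the poles of $\omega$. Its expansion in partial fractions is therefore
\begin{equation}\label{pf}
w=b_0+\sum_{i=1}^{k}\sum_{j=0}^{p-1}b_{ij}\,\chi^{(j)}(z-z_i).
\end{equation}
Here $\chi$ is $1/z$, $\kappa\coth\kappa z$ or the Weierstrass function $\zeta(z)$, chosen according to the periods of $w$. The $z_i$ are the poles modulo periods. They have different Laurent series, so $k\le d-1$ for odd $n$.

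In particular, let $d=2$ and let $n$ be odd. Then $k=1$. Every nonconstant exact solution is either a polynomial of degree $n$ in a solution of $T'=\kappa^2-T^2$, or a linear combination of $1,\wp,\dots,\wp^{(n-2)}$.

\ex{3b}{The second order is a true exception.} The equation $w''+5w'+6w=6w^2$ is a reduction of both the KdV--Burgers and the Fisher equations. It has the well known solution \cite{AZ}
\[
w=e^{-2z}\wp(e^{-z}+C_1;\,0,C_2).
\]
This solution is exact and meromorphic, but for $C_2\ne0$ it is not in $W$. So Theorems~\ref{T2} and~\ref{T3} both fail for $n=2$.

\section{Fourth result: for third order equations, second order auxiliary equations give nothing new}

One may still hope to express a solution through Painlev\'e transcendents or other solutions of nonlinear second order equations. For $n=3$ this gives no further solutions.

\begin{theorem}\label{T4}
Let $n=3$. No solution of Eq.~\eqref{eq} has order two over any differential field. Consequently Theorem~\ref{T3} remains true if transcendence degree two is allowed in step (i).
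\end{theorem}

For the Michelson system, Darboux integrability with constant coefficients was excluded by Llibre and Valls \cite{LV}. Here the coefficients lie in an arbitrary differential field. We combine a weight argument in the manner of \cite{N,U} with Yoshida's relation between first integrals and Kovalevskaya exponents \cite{Y}.

\begin{proof}
Give $X,Y,Z$ the weights $p,p+1,p+2$. The derivation
\[
D=Y\partial_X+Z\partial_Y+X^d\partial_Z
\]
raises weights by one.

\emph{Reduction to a first integral.} Suppose that $w$ has order two over an algebraically closed field $K$. The relations between $w,w',w''$ form a principal ideal of $K[X,Y,Z]$. This ideal is invariant under $\partial+D+R\,\partial_Z$, where $\partial$ differentiates the coefficients.

The operators $\partial$ and $R\,\partial_Z$ raise weights by less than one. So the part $F$ of top weight of a generator is nonconstant and satisfies $DF=LF$, where $L$ is zero or homogeneous of weight one. Since $Y$ and $Z$ have weight greater than one, $L$ depends on $X$ only. The coefficients of $F$ and $L$ generate a finitely generated field, which we embed in $\C$. Every irreducible factor of $F$ is homogeneous and satisfies an equation of the same form.

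Let $\epsilon=e^{2\pi i/3}$ and $J(X,Y,Z)=(X,\epsilon Y,\epsilon^2Z)$. Then $D(F\circ J)=\epsilon^{-1}(DF)\circ J$. Replace $F$ by the squarefree part of $F\cdot(F\circ J)\cdot(F\circ J^2)$. The new $F$ again satisfies $DF=LF$ with some $L$ of the same form, and $F\circ J$ is proportional to $F$. Hence $L=\epsilon^{-1}L$, that is, $L=0$. So $F$ is a squarefree first integral of $D$, homogeneous of some weight $\mu>0$.

\emph{The weight is $3p+4$.} By the proof of Lemma~\ref{L1}, the roots of $I$ are $-1$ and a nonreal conjugate pair $r_\pm$. The sum of all three roots is $3p+3$, so $r_++r_-=3p+4$. Put $\theta=r_+\xi\partial_\xi+r_-\eta\partial_\eta$. Comparing real parts shows that $I(jr_++kr_-)\ne0$ for $j+k\ge2$. Hence
\[
(\theta-p)(\theta-p-1)(\theta-p-2)\Phi=\Phi^d
\]
has a formal power series solution $\Phi=c_0+\xi+\eta+\cdots$. Set
\[
X=s^{-p}\Phi,\quad Y=s^{-p-1}(\theta-p)\Phi,\quad Z=s^{-p-2}(\theta-p-1)(\theta-p)\Phi .
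\]
At $(s,\xi,\eta)=(1,0,0)$ the columns of the Jacobian matrix are nonzero multiples of $(1,\nu,\nu(\nu-1))$, for the three distinct numbers $\nu=-p-1$, $r_+-p$, $r_--p$. So $s-1,\xi,\eta$ are formal local coordinates.

In these coordinates $D=\partial_s+s^{-1}\theta$ and $F=s^{-\mu}G(\xi,\eta)$. The equation $DF=0$ becomes $\theta G=\mu G$. So each monomial $\xi^j\eta^k$ of $G$ satisfies $jr_++kr_-=\mu$, whence $j=k$ and $\mu=j(3p+4)$. Thus $G$ is a nonzero multiple of $(\xi\eta)^j$ with $j\ge1$. A squarefree polynomial remains squarefree in the formal power series ring at any point. Therefore $j=1$ and $\mu=3p+4$.

\emph{There is no first integral of this weight.} Write $F=\sum F_k$, where $F_k$ is homogeneous of ordinary degree $k$. The operator $D_1=Y\partial_X+Z\partial_Y$ preserves the degree, while $X^d\partial_Z$ raises it by $d-1$. So the lowest nonzero $F_k$ lies in the kernel of $D_1$, which is the classical ring $\C[Z,\,Y^2-2XZ]$.

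A product $Z^a(Y^2-2XZ)^b$ occurring in $F_k$ satisfies
\[
k=a+2b,\qquad (k-3)p=4-2(a+b).
\]
If $k>3$, then $a+b\le1$ and so $k\le2$. If $k<3$, then $a+b\ge3$ and so $k\ge3$. Hence $k=3$ and $a=b=1$, and we may take $F_3=Y^2Z-2XZ^2$.

Since $(d-1)p=3$, the only monomial of degree $d+2$ and weight $3p+4$ is $X^{d+1}Y$. So $F_{d+2}=\beta X^{d+1}Y$. The terms of degree $d+2$ in $DF=0$ are
\[
\beta\bigl((d+1)X^dY^2+X^{d+1}Z\bigr)+X^dY^2-4X^{d+1}Z=0 .
\]
This requires both $\beta=4$ and $(d+1)\beta=-1$, a contradiction.

Finally, suppose that $w$ first becomes algebraic in a step $K\subset K'$ of transcendence degree at most two. Its order over $K$ is one or two, and therefore one. The proof of Theorem~\ref{T3} then applies unchanged.
\end{proof}

\ex{4a}{The Kuramoto--Sivashinsky equation with dispersion.} The travelling waves $u=c+w(x-ct)$ of $u_t+uu_x+\mu u_{xx}+bu_{xxx}+\nu u_{xxxx}=0$, $\nu\ne0$, satisfy
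\begin{equation}\label{KS}
\nu w'''+bw''+\mu w'+\tfrac12w^2+A=0 .
\end{equation}
Eremenko \cite{E} showed that the nonconstant meromorphic solutions of Eq.~\eqref{KS} are those found by Kuramoto and Tsuzuki \cite{KT} and by Kudryashov. By Theorems~\ref{T3} and~\ref{T4} these are all its nonconstant exact solutions, for all values of the parameters. This remains so if any finite number of second order auxiliary equations is admitted.

\ex{4b}{The equation discussed in \cite{K}.} Let $\nu=\mu=1$ and $b=0$. The unique singular series $120s^{-3}+\frac{60}{19}s^{-1}+\cdots$ is odd. Its residue is not zero, so there is no elliptic solution. By \eqref{pf} every nonconstant exact solution is, up to translation,
\[
w=120T^3+\beta T,\qquad T=\kappa\coth\kappa z,\qquad T'=a-T^2,\qquad a=\kappa^2,
\]
where $T=1/z$ if $a=0$. The coefficients of $T^4$, $T^2$ and $T^0$ in Eq.~\eqref{KS} give
\[
\beta=\tfrac{60}{19}-120a,\qquad (76a)^2-10(76a)-11=0,\qquad A=2a^2\beta-a\beta-720a^3 .
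\]
Hence $(a,A)=(11/76,\,-4950/19^3)$ or $(a,A)=(-1/76,\,450/19^3)$. These are the two solutions quoted in \cite{K}.

For every other $A$, each solution has order $0$ or $3$ over every differential field. In the terminology of \cite{DF,J}, the equation is then strongly minimal.

This proves the assertion of \cite{K} for travelling waves. Some such restriction is needed, since $u=(x-x_0)/(t-t_0)$ also solves the partial differential equation.

\section{Conclusion}

We have replaced the comparison of individual methods by a completeness theorem. For Eq.~\eqref{eq}, every finite combination of first order equations, linear equations and abelian functions leads to the same finite list of nonconstant solutions. When the pole order $p$ is an integer, this list consists exactly of the nonconstant meromorphic solutions, and they have the form \eqref{pf}. Neither the finiteness property nor a first integral of Eq.~\eqref{eq} is required. Examples 2b and 3b show that the strict inequality for the weights and the condition $n\ge3$ cannot be dropped.

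Three questions are left open. For even $n$ we have given no explicit bound for the number of solutions or of their poles. For $n\ge4$ we have not treated nonlinear auxiliary equations of order two and higher. Solutions that are not travelling waves have not been classified.

\end{document}
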